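\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{claim}{Claim}
\newtheorem*{example}{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Ball{\mathbb{B}}
\def\eps{\varepsilon}
\def\cU{\mathcal{U}}
\def\cK{\mathcal{K}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Cocycles over a minimal base of higher rank]
{Robust non-uniform hyperbolicity over a minimal base of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the Ma\~n\'e--Bochi dichotomy is a rank one phenomenon.
Every free ergodic action of $\Z^d$, $d\ge2$, has a strictly ergodic model
carrying a $C^0$-open set of linear cocycles with simple Lyapunov spectrum and
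no continuous invariant subbundle. On this set the Lyapunov exponents are
Lipschitz functions of the cocycle.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with matrix cocycles over several commuting homeomorphisms.
Let $T=(T^u)_{u\in\Z^d}$ be an action of $\Z^d$ on a compact metric space $X$.
A \emph{cocycle} is a continuous map $A:\Z^d\times X\to\GL(m,\R)$ such that
$$
A(u+v,x)=A(u,T^vx)\,A(v,x).
$$
It is determined by its values on the standard generators $e_1,\dots,e_d$.
The $C^0$ topology is given by
$\dist(A,B)=\max_i\sup_x\|A(e_i,x)-B(e_i,x)\|$.

The action is \emph{strictly ergodic} if it is minimal and has a single
invariant probability $\mu$. In that case the \emph{Lyapunov exponents}
$\lambda_1(A,u)\ge\dots\ge\lambda_m(A,u)$ in the direction $u$ are defined by
$$
\lambda_1(A,u)+\dots+\lambda_k(A,u)
=\lim_{\ell\to\infty}\frac1\ell\int\log\|\wedge^kA(\ell u,x)\|\,d\mu(x).
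$$
All of them vanish if $A$ has \emph{uniform subexponential growth}, that is, if
$\sup_x\log\|A(u,x)^{\pm1}\|=o(|u|)$.

We call an $\SL(2,\R)$-cocycle \emph{uniformly hyperbolic} if, for at least one
$u$, the ordinary cocycle $(T^u,A(u,\cdot))$ is uniformly hyperbolic. The stable
direction is then a continuous line field. It is unique, so by commutativity it
is invariant under the whole action. In the same way, a dominated splitting for
one element of $\Z^d$ is invariant under all of them.

For $d=1$, Avila and Bochi \cite{AB} proved that the generic $\SL(2,\R)$-cocycle
over a minimal finite-dimensional base is uniformly hyperbolic or has uniform
subexponential growth. For a strictly ergodic base this is Bochi's theorem
\cite{B1}, which follows ideas of Ma\~n\'e. It also says that $\lambda_1$ is
discontinuous at every other cocycle. Both statements are false for two or more
commuting maps.

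\begin{thm}\label{t.main}
Let $d\ge2$. There exist a free action of $\Z^d$ on a Cantor set, with every
$T^u$, $u\ne0$, strictly ergodic, and a non-empty open set $\cU$ of
$\SL(2,\R)$-cocycles with the following properties. No element of $\cU$ is
uniformly hyperbolic, and each function $\lambda_1(\cdot,e_i)$ is Lipschitz and
bounded away from zero on $\cU$.
\end{thm}

Notice that the rank one theory applies to each $T^u$ separately. In particular,
for $B\in\cU$, every generator $B(e_i,\cdot)$ is a discontinuity point of the
exponent among cocycles over $T^{e_i}$. Hyperbolicity is protected only by the
commutation relations.

The phenomenon occurs in every dimension and over every measurable isomorphism
class of free ergodic actions.

\begin{thm}\label{t.general}
Let $d,m\ge2$, and let $S$ be a free strictly ergodic action of $\Z^d$ on a
Cantor set $Y$. Then $S$ has a free strictly ergodic extension $T$, on a Cantor
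set $X$, such that the factor map is a measurable isomorphism and $T^u$ is
strictly ergodic whenever $S^u$ is uniquely ergodic.

Moreover, there are an $\SL(m,\R)$-cocycle $A$ over $T$, a neighborhood $\cU$ of
$A$ in the space of $\GL(m,\R)$-cocycles, and $C>0$ such that, for all
$B,B'\in\cU$ and all $u\in\Z^d$ with non-negative entries:
\begin{enumerate}
\item[(a)] $\lambda_k(B,u)-\lambda_{k+1}(B,u)\ge|u|/C$ for $1\le k<m$;
\item[(b)] $|\lambda_k(B,u)-\lambda_k(B',u)|\le C|u|\dist(B,B')$ for $1\le k\le m$;
\item[(c)] $B$ has no continuous invariant subbundle other than $0$ and $\R^m$.
\end{enumerate}
\end{thm}

By a theorem of Weiss \cite{We} (see also \cite{R}), every essentially free
ergodic action of $\Z^d$ on a standard probability space is isomorphic to some
$S$ as above. By (a) and (c), the Oseledets splitting is as fine as possible
while no element of $\Z^d$ has a dominated splitting. So the theorem of Bochi
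and Viana \cite{BV}, that these two splittings generically agree, also fails in
higher rank.

\begin{example}
Let $1,\alpha_1,\dots,\alpha_d$ be rationally independent, and let $\Z^d$ act on
the circle by $x\mapsto x+u\cdot\alpha$. Doubling each point of the orbit of $0$
gives a free action $S$ on a Cantor set. The projection to the circle is
one-to-one off a countable set, so every $S^u$ with $u\ne0$ is uniquely ergodic.
Theorem~\ref{t.main} is theorem~\ref{t.general} for this action and $m=2$.
\end{example}

Individual non-uniformly hyperbolic cocycles over a strictly ergodic
homeomorphism were found by Herman \cite{H} and Walters \cite{Wa}; see \cite{F}
for their general theory. Avila and Damanik \cite{AD} recently showed that
non-uniform cocycles exist over every non-atomic ergodic measure. By \cite{B1},
none of these examples is robust. The closest precedent for
theorem~\ref{t.main} is the work of Viana and Yang \cite{VY}, who found
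$C^0$-open sets of non-uniformly hyperbolic cocycles over expanding maps; see
also \cite{ACS}. There the cause is non-invertibility. On the positive side,
Bochi and Navas \cite{BN} extended a part of the rank one theory to abelian
groups, namely the existence of almost invariant sections for cocycles with
subexponential growth.

Let us describe the construction for $m=2$. Start with a constant diagonal
cocycle. A rotation by $\pi/2$ exchanges the two axes and makes the subsequent
products undo the previous ones. This device underlies Walters' example, and is
also used in \cite{B2}. We insert such rotations along the two faces of long,
thin regions of $\Z^d$, which we call \emph{lenses}. The lenses are finite and
sparse, so a path can go around all of them. This keeps the exponent positive
for every nearby cocycle. On the other hand, the two faces of a large lens look
almost the same, while a path through the lens meets an extra factor $-\Id$
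between them. Comparing signs along the two routes rules out an invariant line
field. The multiscale way of avoiding sparse obstacles is familiar from
percolation and tiling theory; see e.g.\ \cite{DRS}.

We do not obtain a replacement for the dichotomy. We also leave open whether it
holds for particular classes of higher rank actions, such as translations of
tori or smooth actions.

\section{Nearly diagonal products}\label{s.diagonal}

Fix $m\ge2$. Let $\theta_i=2^{m-i}-(2^m-1)/m$ for $1\le i\le m$, and
$$
a^t=\diag(e^{t\theta_1},\dots,e^{t\theta_m})\in\SL(m,\R).
$$
For $I\subset\{1,\dots,m\}$ put $\theta_I=\sum_{i\in I}\theta_i$. Distinct sets
$I$, $J$ of the same cardinality satisfy $|\theta_I-\theta_J|\ge1$. We order
such sets by the value of $\theta_I$.

A vector $v\in\wedge^k\R^m$ has coordinates $v_I$, with $\#I=k$, and we let
$|v|=\max|v_I|$. The \emph{index} of $v\ne0$ is the largest $I$ such that
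$|v_I|=|v|$. We abbreviate $(\wedge^kP)v$ to $Pv$.

\begin{lemma}\label{l.index}
If $\delta>0$ is small enough then the following holds. Let
$\|P-\sigma a^t\|\le\delta$, where $t\in[1/2,5]$ and
$\sigma=\diag(\sigma_1,\dots,\sigma_m)$, $\sigma_i=\pm1$. If $v$ has index $I$,
then the index of $Pv$ is at least $I$, and
$$
\frac{(Pv)_I}{v_I}=e^{t\theta_I+\tau}\prod_{i\in I}\sigma_i
\qquad\text{with }|\tau|\le\frac1{100}.
$$
\end{lemma}

\begin{proof}
For every $J$, the coordinate $(Pv)_J$ differs from
$e^{t\theta_J}v_J\prod_{i\in J}\sigma_i$ by at most $\eps|v|$, where $\eps\to0$
as $\delta\to0$. It remains to notice that $|v_I|=|v|$, and that
$e^{t\theta_J}\le e^{-1/2}e^{t\theta_I}$ if $J$ is smaller than $I$.
\end{proof}

\begin{lemma}\label{l.product}
If $\delta>0$ is small enough then there is $C$ with the following property. Let
$t_i\in[1/2,5]$, and let $P_i$, $P_i'$ be within $\delta$ of $a^{t_i}$, for
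$1\le i\le n$. Write $\Pi=P_n\cdots P_1$ and $\Pi'=P'_n\cdots P'_1$. Then, for
$1\le k\le m$,
\begin{gather*}
\Big|\log\|\wedge^k\Pi\|-(\theta_1+\dots+\theta_k)\sum t_i\Big|\le\frac n{100}+C,\\
\big|\log\|\wedge^k\Pi\|-\log\|\wedge^k\Pi'\|\big|\le Cn\max_i\|P_i-P_i'\|+C.
\end{gather*}
\end{lemma}

\begin{proof}
The largest index is $I=\{1,\dots,k\}$. Consider the cube
$\Delta=\{v;\ v_I=|v|=1\}$. By lemma~\ref{l.index}, a matrix $P$ within $\delta$
of $a^t$ induces a map $v\mapsto Pv/(Pv)_I$ of $\Delta$ into itself. For $P=a^t$
this map contracts by a factor at most $e^{-1/2}$. So for small $\delta$ it is a
$3/4$-contraction. Both this map and the function $\log(Pv)_I$ are Lipschitz in
$(P,v)$, uniformly in $t$.

Two points of $\Delta$ therefore approach each other geometrically under the
sequence $(P_i)$, and so they are expanded by $\Pi$ by the same amount, up to a
bounded factor. Since $\Delta$ spans $\wedge^k\R^m$, the norm $\|\wedge^k\Pi\|$
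is comparable to $|\Pi v_0|$, where $v_0$ is the center of $\Delta$. The first
inequality now follows from lemma~\ref{l.index}. For the second one, notice that
the orbits of $v_0$ in $\Delta$ under $(P_i)$ and $(P_i')$ remain within a
constant times $\max\|P_i-P'_i\|$ of each other.
\end{proof}

From now on $\delta$ is fixed so that both lemmas hold. We will also need the
following classical fact; compare \cite{BN}.

\begin{lemma}\label{l.additive}
Let $T$ be a uniquely ergodic action of $\Z^d$, and let $\beta$ be a continuous
real additive cocycle. Then there is a homomorphism $\chi:\Z^d\to\R$ such that
$\sup_x|\beta(v,x)-\chi(v)|=o(|v|)$.
\end{lemma}

\begin{proof}
Let $\chi(v)=\int\beta(v,x)\,d\mu(x)$. For a finite set $\Lambda\subset\Z^d$,
put $\psi=\frac1{\#\Lambda}\sum_{p\in\Lambda}\beta(p,\cdot)$. Then
$$
\beta(v,x)+\psi(T^vx)-\psi(x)=\frac1{\#\Lambda}\sum_{p\in\Lambda}\beta(v,T^px).
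$$
If $\Lambda$ is a large cube, the right hand side is uniformly within $\eps$ of
$\chi(v)$ for $v=e_1,\dots,e_d$. Hence
$|\beta(v,x)-\chi(v)|\le\eps\sum|v_i|+2\sup|\psi|$ for all $v$.
\end{proof}

\section{Folding along a lens}\label{s.lens}

This section takes place on a single orbit. Its aim is lemma~\ref{l.lens} below.

Write the points of $\R^d$ as $z=(s,\xi)$, with $s\in\R$ and
$\xi=(\xi_1,\dots,\xi_{d-1})$. We use the maximum norm, and denote closed balls
by $\Ball(z,r)$. The linear forms
$$
s,\quad \xi_1,\ \dots,\ \xi_{d-1},\quad s+\xi_1,\quad s-\xi_1,
$$
and their level hyperplanes, will be called \emph{special}. We identify $\Z^d$
with a lattice $\Gamma\subset\R^d$ whose basis $e_1,\dots,e_d$ satisfies:
\begin{itemize}
\item $\sum|e_i|\le1/20$, and $|\xi(e_i)|<s(e_i)$ for each $i$;
\item no special form vanishes at a non-zero point of $\Gamma$.
\end{itemize}
The first condition is open and the second one is generic. Every point of $\R^d$
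is within $1/20$ of $\Gamma$. Any $p,q\in\Gamma$ are joined by an \emph{edge
path} (with increments $\pm e_i$) that stays within $1/20$ of the segment
$[p,q]$. For each $i\in\Z$, fix $p_i\in\Gamma$ within $1/20$ of $(i,0)$.

A \emph{field} is a map $F:\Gamma\times\{1,\dots,d\}\to\SL(m,\R)$ such that
\begin{equation}\label{e.flat}
F(p+e_i,j)\,F(p,i)=F(p+e_j,i)\,F(p,j).
\end{equation}
We write $F(p)$ for the $d$-tuple $(F(p,i))_i$. The product of $F$ along an edge
path from $p$ to $q$ depends only on the endpoints; call it $F(p\to q)$. The
\emph{background} field is $F_0(p,i)=a^{s(e_i)}$.

A \emph{step} is a pair $(p,q)$ of lattice points with $|q-p|\le5$ and
$s(q-p)\ge1/2$. It is \emph{straight} for $F$ if
$\|F(p\to q)-a^{s(q-p)}\|\le\delta/2$.

\smallskip

Given $j\in\{1,\dots,m-1\}$, let $w$ be the rotation by $\pi/2$ in the plane of
the coordinates $j$, $j+1$. Let $b^t$ be the diagonal matrix with entries
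$e^{t(\theta_j-\theta_{j+1})}$ and $e^{-t(\theta_j-\theta_{j+1})}$ in these two
places, and $1$ elsewhere. Then $w^2$ is diagonal, with $-1$ in the same two
places and $1$ elsewhere, and
\begin{equation}\label{e.fold}
w\,a^t\,w^{-1}=w^{-1}a^t\,w=a^t\,b^{-t}.
\end{equation}
Fix $\eta\in(0,1]$ such that $\|a^tb^\tau-a^t\|\le\delta/2$ for all $j$, all
$t\in[0,5]$ and all $|\tau|\le\eta$.

A \emph{lens} is determined by its \emph{type} $j$ and by a vector $u\in\Gamma$
such that $h=s(u)\ge100$ and $|\xi(u)|\le1/10$. Let $M=2h$ and
$$
g(z)=\max\big(0,\ h-\eta\lfloor|z|/M\rfloor\big).
$$
Thus $g=h$ for $|z|<M$, and $g$ descends to $0$ by small, widely spaced stairs.
Define
$$
Q(z)=\begin{cases}
\Id&\text{if }s\le0,\\
w^{-1}&\text{if }h/2<s\le h\text{ and }|z|<M,\\
w&\text{at the other points with }0<s\le g(z),\\
b^{-g(z)}&\text{if }s>g(z).
\end{cases}
$$
The \emph{field of the lens} is
$$
F(p,i)=D(p+e_i)\,D(p)^{-1},\qquad\text{where }D(z)=a^{s}\,Q(z).
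$$
Of course $F(p\to q)=D(q)D(p)^{-1}$.

Let $R=\lceil4(h/\eta+1)M\rceil$, so that $Q=\Id$ outside $\Ball(0,R/4)$. The
\emph{radius} of the lens is $r=3R$. Its \emph{skeleton} $Z\subset\Ball(0,2r/3)$
is the union of the closed set where $Q$ is not locally constant and the three
curves
\begin{gather*}
\{(s,0);\ -2R\le s\le h/2\},\qquad\{(s,\xi(u));\ h/2\le s\le2R\},\\
\{(s,R-|s|,0,\dots,0);\ |s|\le R\}.
\end{gather*}
If $p$ is at distance more than $1/20$ from $Z$ then $F(p)=F_0(p)$.

Two sequences of lattice points follow these curves. Let
$H=\lfloor h/2\rfloor-1$ and $H'=\lfloor R-h\rfloor-1$. The \emph{inner route} is
$$
p_{-2R},\dots,p_H,\quad p_{-H}+u,\dots,p_{H'}+u,\quad p_R,\dots,p_{2R}.
$$
The \emph{outer route} is
$$
p_{-2R},\dots,p_{-R},\quad q_{-R+1},\dots,q_{R-1},\quad p_R,\dots,p_{2R},
$$
where $q_i\in\Gamma$ is within $1/20$ of $(i,R-|i|,0,\dots,0)$.

\begin{lemma}\label{l.lens}
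Every lens has the following properties.
\begin{enumerate}
\item[(a)] $F$ takes values in a compact set $\cK\subset\SL(m,\R)$ that does not
depend on the lens.
\item[(b)] The intersection of $Z$ with a ball of radius $M/3$ is contained in
$2d+8$ special hyperplanes.
\item[(c)] $Z\cap\Ball(u,h/4)=u+\big(Z\cap\Ball(0,h/4)\big)$, and $F(p+u)=F(p)$
for $|p|\le h/4$.
\item[(d)] Consecutive points of either route form a step, and are joined by an
edge path within distance $1$ of $Z$. All steps of the outer route are straight.
The step $(p,q)=(p_H,p_{-H}+u)$ of the inner route has
$F(p\to q)=w^2a^{s(q-p)}$. Its other steps are straight, except possibly for the
four having $p_0$ or $p_0+u$ as an endpoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{e.fold}, $D(z)=w^{\kappa(z)}a^sb^{-\psi(z)}$, where
$\kappa(z)\in\{0,\pm1\}$ and $\psi(z)=\min(\max(s,0),g(z))$. Along an edge, $s$
and $\psi$ change by at most $1$. So $F(p,i)$ has the form
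$w^{\kappa'}a^tb^{t'}w^{-\kappa}$ with $|t|,|t'|\le1$.

(b) The ball meets at most one of the cube boundaries $\{|z|=iM\}$, $i\ge1$, and
$g$ takes at most two values $g_1$, $g_2$ on it. Away from the $2d$ faces of that
cube and from the hyperplanes $s=0$, $h/2$, $g_1$, $g_2$, the map $Q$ is locally
constant. The three curves lie in four more special hyperplanes.

(c) On $\Ball(0,h/3)$ the skeleton consists of the hyperplane $s=0$ and the line
$\xi=0$. On $\Ball(u,h/3)$ it consists of the hyperplane $s=h$ and the line
$\xi=\xi(u)$. For $|z|\le h/3$ we have
$$
\big(D(z),D(z+u)\big)=\begin{cases}
(a^s,\ a^{s+h}w^{-1})&\text{if }s\le0,\\
(a^sw,\ a^{s+h}b^{-h})&\text{if }s>0.
\end{cases}
$$
By \eqref{e.fold}, $D(z+u)=D(z)\,a^hw^{-1}$ in both cases. A constant factor on
the right does not affect $F$.

(d) Between consecutive points, $s$ increases by an amount in $[0.9,4.1]$ and
$\xi$ changes by at most $1.1$. The segments joining them lie within $1/2$ of the
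three curves. This gives the first assertion. We have
$$
F(p\to q)=a^{s(q)}\,Q(q)\,Q(p)^{-1}a^{-s(p)}.
$$
On the outer route $Q=\Id$. On the inner route, $Q=\Id$ up to $p_{-1}$, then
$Q=w$ from $p_1$ to $p_H$, and $Q=w^{-1}$ from $p_{-H}+u$ to $p_{-1}+u$. From
$p_1+u$ on we have $Q=b^{-g}$, and $g$ changes by at most $\eta$ in each step.
Since $w^{-2}=w^2$ is diagonal, the assertions follow.
\end{proof}

\section{Scattering the lenses}\label{s.scatter}

Let $S$ be an action as in theorem~\ref{t.general}, with invariant probability
$\nu$. In this section we construct $X$ and $A$. We first choose a lens and a
non-empty clopen set $U_n\subset Y$ for each \emph{level} $n\ge1$. The data of
the $n$-th lens are written $u_n$, $h_n$, $F_n$, $Z_n$, $r_n$, and so on. Put
$r_0=1$ and $\rho_n=2^{n+10}r_n$.

\begin{lemma}\label{l.choice}
The choices can be made so that every type occurs at infinitely many levels, and:
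\begin{enumerate}
\item[(a)] $h_n\ge100\,n^2r_{n-1}$;
\item[(b)] if $y\in U_n$ then $\dist(S^{u_n}y,y)<1/n$, and for $n'<n$ and
$|v|\le6r_{n-1}$ we have $S^vy\in U_{n'}$ if and only if $S^{v+u_n}y\in U_{n'}$;
\item[(c)] $S^vU_n\cap U_n=\varnothing$ for $0<|v|\le\rho_n$;
\item[(d)] $\nu(U_n)\cdot\#\big(\Gamma\cap\Ball(0,\rho_n)\big)\le2^{-n}\nu(U_{n'})$
for all $n'<n$, where $U_0=Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the types run cyclically, and assume the previous levels are chosen. Since
the sets $U_{n'}$ are clopen, the conclusion of (b) holds whenever $S^{u_n}y$ is
close enough to $y$. Take any $y_0\in Y$. By compactness there are $i<i'$, with
$i'-i$ as large as we please, such that $S^{p_i}y_0$ and $S^{p_{i'}}y_0$ are as
close as we please. Let $u_n=p_{i'}-p_i$. The action is free, so $\nu$ has no
atoms, and any sufficiently small clopen neighborhood $U_n$ of $S^{p_i}y_0$
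satisfies (b), (c) and (d).
\end{proof}

Fix $y\in Y$. A \emph{center of level $n$} is a point $c\in\Gamma$ with
$S^cy\in U_n$; the level is regarded as part of the data. The skeleton of this
center is $c+Z_n$. We would like to put a lens at every center, but a small lens
must give way to the skeleton of a larger one.

So fix $N$, and declare centers of level $n\le N$ to be \emph{$N$-active} by
descending induction on $n$: a center $c$ of level $n$ is $N$-active if
$\Ball(c,2r_n)$ meets no skeleton of an $N$-active center of higher level. The
skeletons of two distinct $N$-active centers, of levels $n\le n'$, are at
distance at least $r_n$ from each other. Define
$$
F^N_y(p)=\begin{cases}
F_n(p-c)&\text{if $\dist(p,c+Z_n)\le1$, $c$ is $N$-active of level $n$,}\\
F_0(p)&\text{if there is no such $c$.}
\end{cases}
$$
On each ball of radius $1$, this agrees with $F_0$ or with a single translated
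lens. So \eqref{e.flat} holds. Moreover $F^N_{S^vy}(p)=F^N_y(p+v)$, and
$y\mapsto F^N_y(p)$ is locally constant.

\begin{lemma}\label{l.local}
Let $1\le n<N$, and let $W$ be the union of the skeletons of the $N$-active
centers of levels greater than $n$. If $\dist(p,W)>1$, then $F^N_y(p)$ is
determined, by a translation invariant rule, by the centers of levels at most
$n$ in $\Ball(p,5r_n)$ and by $W\cap\Ball(p,5r_n)$. If the latter set is empty
then $F^N_y(p)=F^n_y(p)$.
\end{lemma}

\begin{proof}
We need to know which centers of level $i\le n$ in $\Ball(p,r_i)$ are active.
The status of a center $c$ of level $i$ depends only on $W\cap\Ball(c,2r_i)$ and
on the status of the centers of levels $i'\in(i,n]$ in $\Ball(c,2r_{i'})$. By
induction, all the centers involved lie within $2(r_1+\dots+r_n)\le3r_n$ of $p$.
If $W$ misses $\Ball(p,5r_n)$, the rule is the one that defines $n$-activity.
\end{proof}

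In particular, for $N\ge2$,
\begin{equation}\label{e.stable}
F^N_y(p)=F^{N-1}_y(p)\quad\text{if $\Ball(p,2r_N)$ contains no center of level $N$.}
\end{equation}
Let $Y_0$ be the set of $y$ such that $\Ball(0,\rho_n)$ contains a center of
level $n$ for only finitely many $n$. By lemma~\ref{l.choice}(d) and the
Borel--Cantelli lemma, $\nu(Y_0)=1$. For $y\in Y_0$, each sequence $F^N_y(p)$ is
eventually constant. The limit is a field $F_y$, and $F_{S^vy}(p)=F_y(p+v)$
almost surely.

To keep the space totally disconnected, take a Cantor set $\Omega$, a continuous
surjection $\Phi:\Omega\to\cK^d$, and any right inverse $\iota$ of $\Phi$. Let
$$
\omega^N_y(p)=\iota(F^N_y(p)),\qquad\omega_y(p)=\iota(F_y(p)),\qquad
x_y=(y,\omega_y)\in Y\times\Omega^\Gamma.
$$
The map $y\mapsto x_y$ is measurable, being almost everywhere the limit of the
continuous maps $y\mapsto(y,\omega_y^N)$. Let $\mu$ be the image of $\nu$ under
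it, and let $X$ be the support of $\mu$. The action
$$
T^v(y,\omega)=(S^vy,\omega(\cdot+v))
$$
preserves $\mu$ and $X$. The points $x_y$ that lie in $X$ form a dense subset of
it. Hence the continuous functions
$$
A(e_i,(y,\omega))=\Phi(\omega(0))_i
$$
satisfy the commutation relations, and generate a cocycle $A$. For almost every
$y$,
\begin{equation}\label{e.field}
A(q-p,T^px_y)=F_y(p\to q)\qquad\text{for all }p,q\in\Gamma.
\end{equation}

\begin{prop}\label{p.strict}
The action $T$ is free and strictly ergodic, $X$ is a Cantor set, and the
projection to $Y$ is a measurable isomorphism. If $S^u$ is uniquely ergodic then
$T^u$ is strictly ergodic.
\end{prop}

\begin{proof}
Fix $u\in\Gamma\setminus\{0\}$.

\begin{claim}
There is $C_u$ such that for all large $n$ and all $(y,\omega)\in X$,
$$
\#\{\ell;\ 0\le\ell<nr_n,\ \omega(\ell u)\ne\omega^n_y(\ell u)\}\le C_ur_n.
$$
\end{claim}

The condition is closed in $(y,\omega)$. So it is enough to verify it for
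$\omega=\omega^N_y$, with $y\in Y$ and $N>n$ arbitrary. By lemma~\ref{l.local},
each point $\ell u$ to be counted is within $5r_n$ of the skeleton of an
$N$-active center of level greater than $n$. Only the part of these skeletons in
$\Ball(0,(n|u|+5)r_n)$ matters. For large $n$ the radius of this ball is less
than $M_{n+1}/3$. So it meets at most one such skeleton, and by
lemma~\ref{l.lens}(b) the intersection lies in $2d+8$ special hyperplanes. If
$f$ is a special form then $f(u)\ne0$, and at most $20r_n/|f(u)|+1$ multiples of
$u$ lie within $5r_n$ of a given level set of $f$. This proves the claim.

Let $\mu'$ be a $T^u$-invariant probability on $X$ that projects to $\nu$.
Integrating the claim at the point $T^p(y,\omega)$, we get
$$
\mu'\{(y,\omega);\ \omega(p)\ne\omega_y^n(p)\}\le C_u/n\qquad\text{for each }p\in\Gamma.
$$
For $\nu$-almost every $y$ we have $\omega^n_y(p)=\omega_y(p)$ for large $n$.
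Therefore $\omega=\omega_y$ holds $\mu'$-almost everywhere, that is, $\mu'=\mu$.

This proves unique ergodicity of $T$, and of $T^u$ when $S^u$ is uniquely
ergodic. Minimality follows because $\mu$ has full support. The action is free
because it extends $S$. The space $X$ is infinite, totally disconnected and
minimal, hence a Cantor set. Finally, $\mu$ is carried by a graph over $Y$.
\end{proof}

Next we check that every lens does occur in $X$, and that its two faces become
indistinguishable as the level grows.

\begin{prop}\label{p.twins}
There are points $x_n\in X$, $n\ge2$, such that
$A(e_i,T^px_n)=F_n(p,i)$ whenever $\dist(p,Z_n)\le1$, and
$\dist(T^{u_n}x_n,x_n)\to0$.
\end{prop}

\begin{proof}
Consider the points $y\in U_n$ such that, for every $N>n$, there is no center of
level $N$ in $\Ball(0,\rho_N)$. By lemma~\ref{l.choice}(d), they form a set of
measure at least $\nu(U_n)/2>0$. Choose such a $y$ with $x_y\in X$, and let
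$x_n=x_y$.

By \eqref{e.stable}, $F_y=F^n_y$ on $\Ball(0,r_n)$. The origin is an $n$-active
center of level $n$, which gives the first assertion. The other centers of level
$n$ are outside $\Ball(0,\rho_n)$.

Let $|p|\le r_{n-1}$. We claim that $F^n_y(p+u_n)=F^n_y(p)$. If
$\dist(p,Z_n)\le1$, this follows from lemma~\ref{l.lens}(c). Otherwise, we apply
lemma~\ref{l.local} to the levels $n-1<n$. The data that determine the two values
are translates of each other, by lemmas~\ref{l.choice}(b) and \ref{l.lens}(c),
since $6r_{n-1}\le h_n/4$.

Thus $\omega_y(\cdot+u_n)$ and $\omega_y$ agree on $\Ball(0,r_{n-1})$. Since also
$\dist(S^{u_n}y,y)<1/n$, the second assertion follows.
\end{proof}

\section{Going around the lenses}\label{s.around}

Let $\cU$ be the open set of $\GL(m,\R)$-cocycles $B$ over $T$ such that
$$
\sup_x\|B(v,x)-A(v,x)\|<\delta/2\qquad\text{for all $v\in\Gamma$ with $|v|\le5$.}
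$$
The matrix of $B\in\cU$ along a straight step satisfies the hypotheses of
lemmas~\ref{l.index} and \ref{l.product}. To estimate the exponents of $B$, we
look for long sequences of straight steps. They are provided by the next lemma.

\begin{lemma}\label{l.detour}
Let $y\in Y$ and $N\ge1$, and let $\gamma_*:\R\to\R^{d-1}$ be $1$-Lipschitz. Then
there is a $2$-Lipschitz map $\gamma$ with $\sup|\gamma-\gamma_*|\le13r_N$ whose
graph is at distance at least $r_n$ from every center of level $n$, for all
$n\le N$.
\end{lemma}

\begin{proof}
We define $\gamma_{N+1}=\gamma_*$, $\gamma_N$, \dots, $\gamma_1=\gamma$
successively, increasing the Lipschitz constant by at most $2^{-n}$ at level
$n$. Assume $\gamma_{n+1}$ is given. Let $c$ be a center of level $n$ within
$2r_n$ of its graph. Then
\begin{equation}\label{e.near}
|\gamma_{n+1}(s)-\xi(c)|\le6r_n+2|s-s(c)|\qquad\text{for all }s.
\end{equation}
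For each such $c$, add to the first coordinate of $\gamma_{n+1}$ a bump that
equals $12r_n$ for $|s-s(c)|\le2r_n$ and descends to zero with slope $2^{-n}$.
Call the result $\gamma_n$.

The bump is supported in the interval $|s-s(c)|\le13\cdot2^nr_n$. Over this
interval, the graph of $\gamma_{n+1}$, with or without the bump, stays within
$\rho_n/10$ of $c$. Distinct centers of level $n$ are more than $\rho_n$ apart.
So different bumps have disjoint supports, and the raised part of the graph is
at distance more than $2r_n$ from every other center of level $n$. By
\eqref{e.near}, the graph of $\gamma_n$ is also at distance at least $2r_n$ from
$c$.

Thus the graph of $\gamma_n$ is at distance at least $2r_n$ from all centers of
level $n$. The later modifications move it by at most
$12(r_1+\dots+r_{n-1})\le r_n$.
\end{proof}

\begin{prop}\label{p.exponents}
Properties (a) and (b) of theorem~\ref{t.general} hold on $\cU$.
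\end{prop}

\begin{proof}
Let $u\ne0$ be a combination of the $e_i$ with non-negative coefficients, so that
$|\xi(u)|\le s(u)=|u|$. Take $y\in Y_0$ such that $x=x_y$ lies in $X$. Let $\ell$
be large, let $t=\ell|u|$, and let $N$ be the largest level with $\rho_N\le10t$.
As $\ell\to\infty$ we have $N\to\infty$, and hence $r_N=o(t)$.

For large $\ell$, no center of a level $n>N$ lies in $\Ball(0,\rho_n)$, and
$\rho_n>10t$. By \eqref{e.stable}, $F_y=F^N_y$ on $\Ball(0,5t)$.

Apply lemma~\ref{l.detour} to $\gamma_*(s)=s\,\xi(u)/s(u)$. For
$0\le i\le\lfloor t\rfloor$, choose $z_i\in\Gamma$ within $1/20$ of
$(i,\gamma(i))$. Each pair $(z_i,z_{i+1})$ is a step. It is joined by an edge
path that lies in $\Ball(0,5t)$ and within distance $3$ of the graph of $\gamma$.
This path is at distance more than $1$ from all skeletons of levels at most $N$.
So $F_y=F_0$ along it, and the step is straight.

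The points $z_0$ and $z_{\lfloor t\rfloor}$ are within $o(t)$ of $0$ and
$\ell u$ respectively. Therefore, for $B\in\cU$,
$$
\log\|\wedge^kB(\ell u,x)\|=\log\|\wedge^k(P_{\lfloor t\rfloor}\cdots P_1)\|+o(t),
$$
where $P_i=B(z_i-z_{i-1},T^{z_{i-1}}x)$. By \eqref{e.field}, $P_i$ is within
$\delta$ of $a^{s(z_i-z_{i-1})}$. Replacing $B$ by $B'\in\cU$ changes $P_i$ by at
most a constant times $\dist(B,B')$.

Now apply lemma~\ref{l.product}, divide by $\ell$, and let $\ell\to\infty$. The
resulting bounds hold for almost every $x$, so we may integrate them by
Kingman's theorem. Writing $L_k=\lambda_1+\dots+\lambda_k$, we obtain
\begin{gather*}
\big|L_k(B,u)-(\theta_1+\dots+\theta_k)|u|\big|\le|u|/100,\\
|L_k(B,u)-L_k(B',u)|\le C|u|\dist(B,B').
\end{gather*}
The second line gives (b). The first one gives
$|\lambda_k(B,u)-\theta_k|u||\le|u|/50$, and (a) follows because
$\theta_k-\theta_{k+1}\ge1$.
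\end{proof}

\section{Proof of theorem \ref{t.general}}

In view of propositions~\ref{p.strict} and \ref{p.exponents}, only (c) remains.
Assume that $B\in\cU$ has a continuous invariant subbundle of dimension $k$, with
$0<k<m$. Its $k$-th exterior power is a continuous invariant line field
$E(x)\subset\wedge^k\R^m$. By the index of $x$ we mean the index of a generator
of $E(x)$. We call a step $(p,q)$ straight at $x$ if $A(q-p,T^px)$ is within
$\delta/2$ of $a^{s(q-p)}$. Steps of the form $(p_i+v,p_{i+1}+v)$, with
$v\in\Gamma$, will be called \emph{axial}; in a \emph{run} of axial steps, $v$ is
fixed and $i$ ranges over an interval.

\begin{claim}
There are an index $I$ and an integer $K$ with the following property. If $p$ is
the midpoint of a run of $2K$ axial steps that are straight at $x$, then $T^px$
has index $I$.
\end{claim}

Let $\beta(v,x)$ be the logarithm of the factor by which $\wedge^kB(v,x)$ expands
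$E(x)$, in the norm $|\cdot|$. This is a continuous additive cocycle. Let $\chi$
be given by lemma~\ref{l.additive}, extend it linearly to $\R^d$, and put
$\chi_0=\chi(1,0,\dots,0)$.

Consider a run of $K_0$ straight axial steps along which the index is constant,
say equal to $J$. The total displacement is within $1/10$ of $(K_0,0)$. So the
value of $\beta$ over the run is $K_0\chi_0+o(K_0)$, uniformly. By
lemma~\ref{l.index}, it is also within $K_0/100+|\theta_J|/10$ of $K_0\theta_J$.
Fix $K_0$ so large that this forces $|\theta_J-\chi_0|<1/4$. At most one index
satisfies this inequality; call it $I$.

Let $K=\binom mkK_0$. Along straight steps the index never decreases, so it
changes fewer than $\binom mk$ times. Hence each half of a run of $2K$ straight
axial steps contains $K_0$ consecutive steps along which the index is constant,
and thus equal to $I$. (Such runs exist by proposition~\ref{p.twins}, so $I$ does
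exist.) By monotonicity, the index at the midpoint is $I$. This proves the claim.

\smallskip

Let $X_I$ be the closed set of points $x$ such that $|v_I|=|v|$ for $v\in E(x)$.
For $x\in X_I$, let $e(x)$ be the generator of $E(x)$ whose $I$-th coordinate is
$1$. If $T^px$ and $T^qx$ belong to $X_I$, then $\wedge^kB(q-p,T^px)$ sends
$e(T^px)$ to a non-zero multiple of $e(T^qx)$. Denote the sign of this multiple
by $\eps_x(p,q)$. Wherever these signs are defined,
$$
\eps_x(p,q)\,\eps_x(q,q')=\eps_x(p,q'),\qquad
\eps_x(p+v,q+v)=\eps_{T^vx}(p,q),
$$
and $\eps_x(p,q)$ is a continuous function of $x$.

Since $0<k<m$, there is $j$ such that exactly one of $j$, $j+1$ belongs to $I$.
Let $n$ be a large level of type $j$, and let $x=x_n$ be given by
proposition~\ref{p.twins}. Along both routes of the $n$-th lens, the matrices of
$A$ at $x$ are those described in lemma~\ref{l.lens}(d). Consider the following
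six points, listed in their order on the inner route:
$$
z^-=p_{-R_n-K},\quad z=p_{-K-1},\quad z'=p_{K+1},\quad
z+u_n,\quad z'+u_n,\quad z^+=p_{R_n+K}.
$$
If $n$ is large, each of them is the midpoint of a run of $2K$ straight axial
steps. By the claim, the corresponding points of $X$ all have index $I$.

Suppose that two of these points are joined by steps to which
lemma~\ref{l.index} applies. Then the index equals $I$ all the way between them,
by monotonicity, and that lemma gives the sign of each step. A straight step has
sign $+1$. The step where $A$ equals $w^2a^t$ has sign $-1$, by the choice of
$j$. Following the outer route, we find $\eps_x(z^-,z^+)=1$. Following the inner
route, we find
$$
\eps_x(z^-,z)=1,\qquad\eps_x(z',z+u_n)=-1,\qquad\eps_x(z'+u_n,z^+)=1.
$$
Multiplying the five signs along the inner route, we conclude that
\begin{equation}\label{e.sign}
\eps_{x_n}(z,z')=-\,\eps_{T^{u_n}x_n}(z,z').
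\end{equation}

The points $z$ and $z'$ do not depend on $n$. Pass to a subsequence of levels of
type $j$ along which $x_n$ converges to a point $x_*$. By
proposition~\ref{p.twins}, $T^{u_n}x_n$ converges to $x_*$ as well. Since $X_I$
is closed, $\eps_{x_*}(z,z')$ is defined. By continuity, both signs in
\eqref{e.sign} are equal to it for large $n$. This contradiction proves (c), and
with it theorems~\ref{t.general} and \ref{t.main}. \qed

\end{document}
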